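\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp threshold for the wave operator]{Sharp threshold for the wave operator of the generalized derivative nonlinear Schr\"odinger equation}
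\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the short-range powers $\si>1$ for which the equation
\[
i\pd_tu+\pd_x^2u+i|u|^{2\si}\pd_xu=0,\qquad (t,x)\in\R\times\R,
\]
has a wave operator on the whole energy space: this happens if and only if $\si\ge2$. It was known for integers $\si\ge3$.

For every real $\si\ge2$ we solve the final data problem for large data, down to the scaling-critical space $\dot H^{\frac12-\frac1{2\si}}$, with unconditional uniqueness in $H^1$. For every $1<\si<2$ we construct two different global solutions that scatter to the same final state, which is smooth and arbitrarily small in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

We study the final data problem for the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gDNLS}\tag{gDNLS}
i\pd_tu+\pd_x^2u+i|u|^{2\si}\pd_xu=0,\qquad u:\R\times\R\to\C .
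\end{equation}
Given $V_\pm$, one looks for a solution such that
\begin{equation}\label{asym}
\|u(t)-e^{it\pd_x^2}V_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty .
\end{equation}
The symmetry $u\mapsto\lambda^{\frac1{2\si}}u(\lambda^2t,\lambda x)$ singles out the critical space $\dot H^{s_c}$, where
\[
s_c:=\tfrac12-\tfrac1{2\si}.
\]

The case $\si=1$ is gauge equivalent to the integrable derivative NLS, a model for Alfv\'en waves. Its global well-posedness is due to Bahouri and Perelman \cite{BP} in $H^{1/2}$ and to Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} in $L^2$. This case is of long range, and modified wave operators were constructed by N.~Hayashi and Ozawa \cite{HO94}. We are concerned with the short-range powers $\si>1$. For these, the local theory was developed by Hao \cite{Hao}, Santos \cite{Santos}, and M.~Hayashi and Ozawa \cite{HO16}. The last paper also shows that small $H^1$ data give global solutions in $C(\R;H^1)$.

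As for scattering, Bai, Wu and Xue \cite{BWX} treated small data in $H^s$, $\frac12\le s\le1$, when $\si\ge2$, and found arbitrarily small solitary waves when $\si<2$. Bai and Shen \cite{BS} constructed the wave operator on $H^1$ for integers $\si\ge3$, using a gauge transformation and a normal form. Phan Van Tin \cite{Tin} reached real $\si>2$ for final data in $H^3\cap W^{2,1}$, with uniqueness in a class of solutions converging at a prescribed rate. For the equation in divergence form, Shan \cite{Shan} described the asymptotics of small localized solutions when $1\le\si<2$.

Solitary waves obstruct asymptotic completeness, but they do not decide whether the wave operator exists. The situation is similar for the mass-subcritical power NLS. In dimensions $d\ge3$, Nakanishi \cite{Nak} obtained a scattering solution for every $L^2$ final state by compactness, leaving uniqueness open. Uniqueness statements for randomized data are proved in \cite{Mur,NY}. Guo, Shen, Wu and Yang \cite{GSWY} recently showed that, for the defocusing equation in three dimensions, uniform continuity fails below the critical weight. We do not know of an earlier example, for either equation, in which uniqueness itself fails.

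\subsection{Main results}
We use the notion of wave operator from \cite{BS}.

\begin{definition}\label{def}
The wave operator exists at $V_+\in H^1$ if, for some $T>0$, exactly one solution $u\in C([T,\infty);H^1)$ of \eqref{gDNLS} satisfies \eqref{asym}. For $V_-$ one uses $(-\infty,-T]$.
\end{definition}

\begin{thm}\label{main}
Let $\si>1$ be real. The wave operator for \eqref{gDNLS} exists at every $V_\pm\in H^1(\R)$ if and only if $\si\ge2$.
\end{thm}

The symmetry $u\mapsto\bar u(-t,-x)$ allows us to consider only $t\to+\infty$. Theorem \ref{main} then follows from two more precise results. The spaces $X$ and $M$ are defined in Section \ref{sec:nl}.

\begin{thm}[Existence and uniqueness]\label{exist}
Let $\si\ge2$ be real, and let $\HH$ be $\dot H^{s_c}$, or $H^s$ with $s_c\le s<\frac32$. For every $V_+\in\HH$ there are $T>0$ and a solution $u\in C([T,\infty);\HH)\cap X\cap M$ of \eqref{gDNLS} with
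\[
\lim_{t\to\infty}\|u(t)-e^{it\pd_x^2}V_+\|_{\HH}=0 .
\]
It is the only solution with this limit that lies in $X\cap M$ on compact time intervals. If $\HH\subset H^1$, it is the only solution in $C([T,\infty);H^1)$ satisfying \eqref{asym}. The same $T$ serves for a neighborhood of $V_+$ in $\HH$, on which $V_+\mapsto u$ is Lipschitz.
\end{thm}

\begin{thm}[Non-uniqueness]\label{nonuniq}
Let $1<\si<2$ and $\ep>0$. There are $V_+$ with $\|V_+\|_{H^1}<\ep$ and $\operatorname{supp}\widehat{V_+}\subset[-2,0]$, and two solutions $u_1,u_2\in C(\R;H^1)$ of \eqref{gDNLS}, such that
\[
\lim_{t\to\infty}\|u_l(t)-e^{it\pd_x^2}V_+\|_{H^{3/2}}=0\qquad(l=1,2),
\]
while $\|u_1(t)-u_2(t)\|_{L^2}\gtrsim t^{\frac14-\frac1{2\si}}$ for all large $t$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{exist} contains the theorem of \cite{BS}. It removes the integrality of $\si$, includes the endpoint $\si=2$, and lowers the regularity to the critical one.
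\item The proof of Theorem \ref{nonuniq} also gives two solutions on $[T,\infty)$ with the same final state for the focusing equation $iv_t+v_{xx}+|v|^{2\si}v=0$, $1<\si<2$. One only deletes the terms coming from $iv_x$ in \eqref{veq}, including the factor $1-\frac y2$ in \eqref{chi}.
\item For $1<\si<2$, we do not decide whether every $V_+\in H^1$ is the final state of at least one solution. The long-range powers $\si\le1$ are not considered.
\end{enumerate}
\end{remark}

\subsection{The main difficulties and our methods}\

$\bullet$ \emph{Smallness at infinite time.} The smoothing and maximal function norms of \cite{BWX} were set aside in \cite{BS} for lack of smallness on $[T,\infty)$. However, the $L^{2\si}_xL^\infty_t$ norm of a free wave does tend to zero as $T\to\infty$, and this is enough for a contraction. We reach the critical regularity by paraproducts and Meyer's telescoping argument \cite{Meyer}. Related critical estimates, for small data and polynomial nonlinearities, appear in \cite{MR,Wang,Porn}.

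$\bullet$ \emph{Self-similar solutions.} Near the frequency $-1$, equation \eqref{gDNLS} is a perturbation of the focusing NLS, which is mass-subcritical for $\si<2$. Its self-similar solutions have final states whose Fourier transforms are homogeneous and locally in $L^2$. We find two of them with the same final state, truncate them, and correct the error. This follows the scheme proposed by Jia and \v Sver\'ak \cite{JS} for the Navier--Stokes equations. See \cite{DS} for a recent non-uniqueness result of this type for the complex Ginzburg--Landau equation.

$\bullet$ \emph{Averaging.} The main difficulty is to find the two profiles. We give the self-similar solution a fast phase $t^{i/h}$. The modulus of the profile then oscillates rapidly, and the classical averaging method shows that the moduli of the two asymptotic amplitudes forget the phase of this oscillation as $h\to0$. Invariance of domain turns this into exact non-injectivity, provided that one integral is nonzero. We check this for every $\si\in(1,2)$ by isolating a singular term in its dependence on a parameter.

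\subsection{Organization of the paper}
Section \ref{sec:pre} contains the linear estimates and two changes of variables. Sections \ref{sec:nl} and \ref{sec:ex} prove Theorem \ref{exist}. Section \ref{sec:non} derives Theorem \ref{nonuniq} from a proposition on self-similar profiles, which is proved in Section \ref{sec:ode}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Implicit constants may depend on $\si$. We put $\jb x=(1+x^2)^{1/2}$, $\hat\phi(\xi)=\int e^{-ix\xi}\phi\,dx$, and
\[
S(t)=e^{it\pd_x^2},\qquad \II_{t_0}F(t)=\int_{t_0}^tS(t-t')F(t')\,dt',\quad t_0\in(-\infty,\infty].
\]
For $N\in2^{\mathbb Z}$, $u_{\le N}=P_{\le N}u$ is the usual smooth projection, with symbol equal to $1$ on $|\xi|\le N$ and supported in $|\xi|\le2N$. We set $u_N=u_{\le N}-u_{\le N/2}$. These are convolutions in $x$, so they are bounded on all mixed Lebesgue spaces, and there $\pd_xP_{\le N}$ has norm $O(N)$. The $r$-variation of a function $g$ is $\sup(\sum_l\|g(t_{l+1})-g(t_l)\|^r)^{1/r}$, taken over increasing sequences. For disjoint time intervals $J_l$, Minkowski's inequality gives, for either order of integration,
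\begin{equation}\label{disj}
\sum_l\|1_{J_l}F\|_{L^a_xL^b_t}^r\le\|F\|_{L^a_xL^b_t}^r\qquad\text{if }\max(a,b)\le r<\infty .
\end{equation}

\subsection{Basic lemmas}

\begin{lem}[\cite{KPV91,KPV93}]
For $4\le q<\infty$,
\begin{gather}
\|S(t)\phi\|_{L^4_tL^\infty_x}+\||\pd_x|^{1/2}S(t)\phi\|_{L^\infty_xL^2_t}\lsm\|\phi\|_{L^2},\label{kato}\\
\|S(t)\phi\|_{L^q_xL^\infty_t}\lsm\|\phi\|_{\dot H^{1/2-1/q}},\label{max}\\
\|\pd_x\II_{t_0}F\|_{L^\infty_xL^2_t}\lsm\|F\|_{L^1_xL^2_t}.\label{double}
\end{gather}
\end{lem}
The case $q>4$ of \eqref{max} follows from the case $q=4$ by fractional integration. Below $q=4$ there is a local version.

\begin{lem}
If $2<q<4$ and $I$ has length $\tau\ge1$, then
\begin{equation}\label{locmax}
\|S(t)\phi\|_{L^q_xL^\infty_t(I)}\lsm\tau^{\frac1q-\frac14}\|\phi\|_{H^{1/2}}.
\end{equation}
\end{lem}
\begin{proof}
Let $N\ge1$ and let $K$ be the kernel of $S(t)P_{\le N}^2$. Then $|K|\lsm|t|^{-1/2}$, and $|K|\lsm N\jb{Nx}^{-2}$ when $|x|\ge8N|t|$. So $\sup_{|t|\le\tau}|K|$ is $O((N/|x|)^{1/2})$ for $|x|\le8N\tau$ and $O(N^{-1}x^{-2})$ elsewhere. Its $L^{q/2}$ norm is $O(N^{2/q}\tau^{2/q-1/2})$. By $TT^*$ and Young's inequality, $S(t)P_{\le N}:L^2\to L^q_xL^\infty_t(I)$ has norm $O(N^{1/q}\tau^{1/q-1/4})$. We can sum over $N$ since $1/q<1/2$.
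\end{proof}

\begin{lem}[Transference]\label{transfer}
Let $H$ be an $L^2$-based Sobolev space. Let $\mathcal L$ be $L^a_xL^b_t(I)$ or $L^b_tL^a_x(I)$, with $1\le r<\min(a,b)<\infty$, and suppose that $\|S(t)\phi\|_{\mathcal L}\le C_0\|\phi\|_H$. If $g\in C(I;H)$ has supremum norm and $r$-variation at most $1$, then $\|S(t)g(t)\|_{\mathcal L}\lsm C_0$.
\end{lem}
\begin{proof}
Let $q=\min(a,b)$. The embedding $V^r\subset U^q$ of \cite[Section 2]{HHK} says that $g=\sum c_ng_n$ with $\sum|c_n|\lsm1$, where each $g_n$ is a step function $\sum_l1_{J_l}\phi_l$ with $\sum_l\|\phi_l\|_H^q\le1$. By Minkowski's inequality, $\|S(t)g_n\|_{\mathcal L}^q\le\sum_l\|S(t)\phi_l\|_{\mathcal L}^q\le C_0^q$.
\end{proof}

\subsection{Galilean and self-similar transforms}
The substitution
\begin{equation}\label{gal}
u(t,x)=e^{-i(x+t)}v(t,x+2t)
\end{equation}
preserves free solutions and turns \eqref{gDNLS} into
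\begin{equation}\label{veq}
\EE(v):=iv_t+v_{xx}+|v|^{2\si}(v+iv_x)=0 .
\end{equation}
For $1<\si<2$ and $0<h\le1$ put
\[
\ga=\frac1{2\si}-\frac14\in\Big(0,\frac14\Big),\qquad\beta=\frac1{2\si}-\frac ih .
\]
Note that $4\ga=\frac2\si-1$. The function $v_*=t^{-\beta}Q(x/\sqrt t)$ solves $iv_t+v_{xx}+|v|^{2\si}v=0$ for $t>0$ exactly when
\begin{equation}\label{Q}
Q''-\tfrac{iz}2Q'-i\beta Q+|Q|^{2\si}Q=0,\qquad z\in\R .
\end{equation}

\section{Nonlinear estimates}\label{sec:nl}

In this section and the next, $p=2\si\ge4$ and $\NN(u)=|u|^p\pd_xu$. Let $\lambda_N=N^{s_c}$ and $s=s_c$ if $\HH=\dot H^{s_c}$, and let $\lambda_N=\jb N^s$ if $\HH=H^s$. In both cases $\lambda_N\ge N^{s_c}$, and $1\le\lambda_N/\lambda_K\le(N/K)^s$ for $K\le N$. On a time interval $I$ we define
\begin{align*}
\|u\|_X^2&=\sum_N\lambda_N^2\big(\|u_N\|^2_{L^\infty_tL^2_x}+N\|u_N\|^2_{L^\infty_xL^2_t}\big),\qquad\|u\|_M=\|u\|_{L^p_xL^\infty_t},\\
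\|F\|_Y^2&=\sum_N\lambda_N^2\inf_{F_N=F'+F''}\big(N^{-1}\|F'\|^2_{L^1_xL^2_t}+N^{2s_c}\|F''\|^2_{L^{p'}_xL^1_t}\big).
\end{align*}
Elements of $X$ are required to lie in $C(I;\HH)$. By dominated convergence,
\begin{equation}\label{shrink}
\|1_JF\|_Y\to0\quad\text{if $F\in Y$ and $J$ shrinks to a point or to $+\infty$.}
\end{equation}

\subsection{The Duhamel term}
\begin{lem}\label{lin}
We have $\|S(t)\phi\|_{X\cap M}\lsm\|\phi\|_\HH$ and $\|\II_{t_0}F\|_{X\cap M}\lsm\|F\|_Y$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{kato} and \eqref{max}. For the second, we may take $F',F''$ supported at frequencies $\sim N$. The duals of \eqref{kato} and \eqref{max} give
\[
\Big\|\int_JS(-t)F'dt\Big\|_{L^2}\lsm N^{-\frac12}\|1_JF'\|_{L^1_xL^2_t},\qquad
\Big\|\int_JS(-t)F''dt\Big\|_{L^2}\lsm N^{s_c}\|1_JF''\|_{L^{p'}_xL^1_t}.
\]
This controls the $L^\infty_tL^2_x$ part of the norm. For the $L^\infty_xL^2_t$ part, apply \eqref{double} to $F'$, and apply \eqref{disj} and Lemma \ref{transfer} with $r=p'<2$ to $F''$. Finally, by \eqref{shrink} and \eqref{disj}, $S(-t)\II_{t_0}F$ is continuous in $\HH$ with $2$-variation $O(\|F\|_Y)$. Lemma \ref{transfer} gives the bound in $M$.
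\end{proof}

\subsection{The nonlinear term}
For $u\in X\cap M$ we define $\NN(u)=\lim_{N\to\infty}|u|^p\pd_xu_{\le N}$. This is the usual product when $u\in C(I;H^1)$. Solutions are understood in the Duhamel sense.

\begin{lem}\label{nonlin}
The limit exists in $Y$. If $u,v$ have norms at most $\delta$ in $M$ and at most $R\ge\delta$ in $X$, then
\[
\|\NN(u)-\NN(v)\|_Y\lsm\delta^{p-2}R^2\|u-v\|_{X\cap M}.
\]
\end{lem}
\begin{proof}
Put $\|A\|_{\mathcal A}^2=\sum_N\lambda_N^2N\|A_N\|^2_{L^{p'}_xL^2_t}$.

$\bullet$ \textbf{Composition.} The function $G(z)=|z|^p$ is $C^4$, with $|G^{(l)}(z)|\lsm|z|^{p-l}$ for $l\le4$. Since $u(t)\in L^p$, we have in $L^1_x$
\[
G(u)=\sum_Kg_K(u),\qquad g_K(u)=\int_0^1G'(u_{\le K/2}+\theta u_K)\,d\theta\;u_K .
\]
Differentiate $g_K(u)-g_K(v)$ at most twice. Estimate the last factor in $L^\infty_xL^2_t$ and all other factors in $M$. This gives, for $l\le2$,
\[
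\|\pd_x^l(g_K(u)-g_K(v))\|_{L^{p'}_xL^2_t}\lsm K^l\big(\delta^{p-1}\|(u-v)_K\|_{L^\infty_xL^2_t}+\delta^{p-2}\|u-v\|_M\|v_K\|_{L^\infty_xL^2_t}\big).
\]
Projection to frequency $N$ therefore gains $\min(1,K^2/N^2)$. Moreover
\[
\frac{\lambda_NN^{1/2}}{\lambda_KK^{1/2}}\min\Big(1,\frac{K^2}{N^2}\Big)\le\min\Big\{\Big(\frac NK\Big)^{\frac12},\Big(\frac KN\Big)^{\frac32-s}\Big\}.
\]
Schur's test and H\"older's inequality now give, respectively,
\begin{equation}\label{comp}
\|G(u)-G(v)\|_{\mathcal A}\lsm\delta^{p-2}R\|u-v\|_{X\cap M},\qquad
\|G(u)-G(v)\|_{L^1_xL^\infty_t}\lsm\delta^{p-1}\|u-v\|_M .
\end{equation}

$\bullet$ \textbf{Product.} Write
\[
A\,\pd_xu=\sum_KA_{\le K/8}\pd_xu_K+\sum_LA_L\pd_xu_{\le L/8}+\sum_{K/4\le L\le4K}A_L\pd_xu_K .
\]
The terms of the first two sums have frequencies $\sim K$ and $\sim L$. Up to constants, their $L^1_xL^2_t$ norms are at most $K\|A\|_{L^1_xL^\infty_t}\|u_K\|_{L^\infty_xL^2_t}$ and $L\|A_L\|_{L^{p'}_xL^2_t}\|u\|_M$. A term of the third sum contributes only to frequencies $N\lsm K$, and for these
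\[
\lambda_NN^{s_c}\|A_L\pd_xu_K\|_{L^{p'}_xL^1_t}\lsm(N/K)^{s_c}\|A\|_{\mathcal A}\,\lambda_KK^{1/2}\|u_K\|_{L^\infty_xL^2_t}.
\]
Since $s_c>0$, we obtain
\begin{equation}\label{prod}
\|A\,\pd_xu\|_Y\lsm\big(\|A\|_{L^1_xL^\infty_t}+\|A\|_{\mathcal A}\big)\|u\|_{X\cap M}.
\end{equation}
If $u$ is replaced by $u_{\le N'}-u_{\le N}$ with $N'>N$, only $K,L\gtrsim N$ occur in the three sums. So the same bounds show that the limit exists. To conclude, apply \eqref{comp} and \eqref{prod} to $G(u)\pd_x(u-v)+(G(u)-G(v))\pd_xv$.
\end{proof}

\section{Existence of the wave operator for $\si\ge2$}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{exist}]
We first observe that
\begin{equation}\label{small}
\lim_{T\to\infty}\|S(t)V_+\|_{M([T,\infty))}=0 .
\end{equation}
Indeed, for Schwartz data, $\sup_{t\ge T}|S(t)V_+(x)|\lsm T^{-1/2}$, and dominated convergence applies by \eqref{max}. The general case follows by density and \eqref{max}.

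$\bullet$ \textbf{Existence.} Let $R=C(1+\|V_+\|_\HH)$ with $C$ large, and let $\delta>0$ be small in terms of $R$. By \eqref{small} and Lemma \ref{lin}, there are $T$ and a neighborhood $\mathcal U$ of $V_+$ such that, on $[T,\infty)$,
\[
\|S(t)\phi\|_X\le R,\qquad\|S(t)\phi\|_M\le\delta\qquad(\phi\in\mathcal U).
\]
For $\phi\in\mathcal U$ and $t_0\in[T,\infty]$, consider
\[
\Phi_{t_0,\phi}(u)=S(t)\phi-\II_{t_0}\NN(u)\quad\text{on}\quad B=\{u:\|u\|_X\le2R,\ \|u\|_M\le2\delta\}.
\]
By Lemmas \ref{lin} and \ref{nonlin}, the Duhamel term has norm $O(\delta^{p-2}R^3)$ and Lipschitz constant $O(\delta^{p-2}R^2)$ in $X\cap M$. As $p-2\ge2$, the map is a contraction of $B$, and its fixed point is Lipschitz in $\phi$. The fixed point $u$ of $\Phi_{\infty,V_+}$ has the required limit by \eqref{shrink}.

$\bullet$ \textbf{Uniqueness.} Let $\tilde u$ be a solution with the same limit that lies in $X\cap M$ on compact intervals. Choose $t_0$ so that $\phi=S(-t_0)\tilde u(t_0)\in\mathcal U$, and let $u^*\in B$ be the fixed point of $\Phi_{t_0,\phi}$. The set of times at which $\tilde u=u^*$ is closed and nonempty. If $t_1$ belongs to it, then
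\[
\tilde u-u^*=-\II_{t_1}(\NN(\tilde u)-\NN(u^*)).
\]
By \eqref{shrink}, this has norm at most $\delta$ in $X\cap M$ on a small neighborhood $J$ of $t_1$. Lemma \ref{nonlin} then applies on $J$ with $3\delta$ and $3R$, and gives $\tilde u=u^*$ on $J$. Thus $\tilde u=u^*\in B$ on $[T,\infty)$. Letting $t_0\to\infty$ in Duhamel's formula, we see that $\tilde u$ is fixed by $\Phi_{\infty,V_+}$. Hence $\tilde u=u$.

$\bullet$ \textbf{Unconditional uniqueness.} If $\HH\subset H^1$, we choose $T$ and $\mathcal U$ to work for $\dot H^{s_c}$ as well. It suffices to show that a solution $\tilde u\in C(J;H^1)$, with $J$ compact, lies in the space $X\cap M$ associated with $\dot H^{s_c}$.

The function $S(-t)\tilde u$ is bounded in $H^1$ and Lipschitz in $L^2$. So it is $\frac12$-H\"older in $H^{1/2}$, and has finite $2$-variation there. Lemma \ref{transfer} and \eqref{max} give $\tilde u\in L^q_xL^\infty_t$ for $q=p$ and $q=2p$. Therefore
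\[
\|\NN(\tilde u)\|_{L^1_xL^2_t}\le\|\tilde u\|^p_{L^{2p}_xL^\infty_t}\|\tilde u_x\|_{L^2_{t,x}}<\infty,
\]
and $\tilde u_x\in L^\infty_xL^2_t$ by \eqref{kato} and \eqref{double}. It follows that $\|\tilde u_N\|_{L^\infty_tL^2_x}+\|\tilde u_N\|_{L^\infty_xL^2_t}\lsm\jb N^{-1}$. Since $0<s_c<\frac12$, we get $\tilde u\in X$.
\end{proof}

\section{Non-uniqueness for $1<\si<2$}\label{sec:non}

From now on $1<\si<2$. We reduce Theorem \ref{nonuniq} to the following statement about \eqref{Q}.

\begin{prop}\label{profiles}
There are $h\in(0,1]$, numbers $b_\pm\in\C\setminus\{0\}$, and two different solutions $Q_1,Q_2\in C^2(\R)$ of \eqref{Q}, each of which satisfies
\begin{equation}\label{Qb}
|Q^{(l)}(z)|\lsm\jb z^{\frac1\si-1+l}\quad(l=0,1,2),\qquad|Q'-\tfrac{iz}2Q|\lsm\jb z^{1-\frac1\si},
\end{equation}
and, as $z\to\pm\infty$,
\begin{equation}\label{Qa}
Q=|z|^{2\beta-1}e^{iz^2/4}(b_\pm+o(1)),\qquad|Q|^{2\si}=|z|^{2-2\si}\big(|b_\pm|^{2\si}+O(|z|^{-4\ga})\big).
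\end{equation}
\end{prop}

Let $Q$ be either profile, and let $v_*=t^{-\beta}Q(z)$. Throughout this section $t\ge1$, $z=x/\sqrt t$, $y=x/t$ and $\nu=(\si-1)/2$.

\subsection{The approximate solution}
Fix $0<\kappa\le1$; constants may depend on $\kappa$ and $Q$. Define the smooth functions
\begin{equation}\label{chi}
\chi(y)=1_{|y|<\kappa}\,e^{-y^2/(\kappa^2-y^2)},\qquad\varphi(y)=\chi(y)^{2\si}(1-\tfrac y2)-1 .
\end{equation}
Let $\Gamma$ be real and smooth, with $\Gamma(z)=-\frac{|b_\pm|^{2\si}}{\si-1}|z|^{2-2\si}$ for $\pm z\ge1$. Set
\[
m(t,y)=\chi(y)e^{i\varphi(y)\Gamma(y\sqrt t)},\qquad w(t,x)=m(t,x/t)\,v_*(t,x),
\]
and define $V$ by
\[
\hat V(y/2)=\sqrt{4\pi i}\;b_\pm\,\chi(y)|y|^{2\beta-1}\qquad(\pm y>0).
\]
Both $m$ and $V$ are the same for $Q_1$ and $Q_2$. Since $\big||y|^{2\beta-1}\big|^2=|y|^{4\ga-1}$, we have $\|V\|_{H^2}\le C\kappa^{2\ga}$ with $C$ independent of $\kappa$.

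\begin{lem}\label{app}
We have $\|w(t)-S(t)V\|_{H^{3/2}}\to0$ as $t\to\infty$, and
\begin{gather}
|m-1|\lsm\min(1,|y|),\qquad|\pd_x^lw|\lsm t^{-\frac1{2\si}}\jb z^{\frac1\si-1}\Big(\frac{\jb z}{\sqrt t}\Big)^l1_{|x|\le t}\quad(l\le2),\label{wb}\\
|\EE(w)|+|\pd_x\EE(w)|\lsm t^{-1-\frac1\si}1_{|x|\le t}.\label{err}
\end{gather}
\end{lem}
\begin{proof}
We work in $|x|\le t$, where $\jb z\lsm\sqrt t$. Since $|\varphi|\lsm|y|=|z|/\sqrt t$ and $|\Gamma^{(l)}|\lsm\jb z^{-l}$, we have $|\pd_y^lm|\lsm t^{(l-1)/2}$ for $l=1,2,3$. Together with $m(t,0)=1$ and \eqref{Qb}, this gives \eqref{wb}.

Let $\mathcal D=\pd_x-\frac{iy}2$ and $H(z)=|Q|^{2\si}-\frac z2\Gamma'$. Using the equation for $v_*$ and the identity $w+iw_x=(1-\frac y2)w+i\mathcal Dw$, we compute
\[
\EE(w)=\frac{\varphi H}t\,w+\frac{m_{yy}}{t^2}\,v_*+\frac{2m_y}t\,\mathcal Dv_*+i|w|^{2\si}\Big(m\mathcal Dv_*+\frac{m_y}tv_*\Big).
\]
Put $D=Q'-\frac{iz}2Q$. Then $\mathcal Dv_*=t^{-\beta-1/2}D$, and $|D'|\lsm|Q|$ by \eqref{Q}. Hence $|\mathcal Dv_*|+|\pd_x\mathcal Dv_*|\lsm t^{-1/\si}$, and the last three terms obey \eqref{err}.

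Next, $|H|\lsm\jb z^{-4\ga}$ by \eqref{Qa}. Also $|H'|\lsm1$, because $(|Q|^2)'=2\operatorname{Re}(\bar QD)$ is bounded. So $|\pd_xH|\lsm t^{-1/2}\lsm\jb z^{-4\ga}$. The first term and its $x$-derivative are thus
\[
O\big(t^{-\frac32-\frac1{2\si}}\jb z^{1-\frac1\si}\big)=O\big(t^{-1-\frac1\si}\big).
\]

By \eqref{Qb}, \eqref{Qa} and dominated convergence, $\sqrt t\,e^{-ity^2/4}w(t,ty)\to b_\pm\chi|y|^{2\beta-1}$ in $L^2_y$. On the other hand, $S(t)V-(4\pi it)^{-1/2}e^{ix^2/4t}\hat V(x/2t)\to0$ in $L^2$. So $w-S(t)V\to0$ in $L^2$. It is bounded in $H^2$ by \eqref{wb}, and interpolation finishes the proof.
\end{proof}

\subsection{The linearized equation}
On $I_\tau=[\tau,2\tau]$, with $\tau$ dyadic, we use the norms
\begin{align*}
\|r\|_Z&=\|r\|_{L^\infty_tH^{3/2}_x}+\sum_{l=0,1}\Big(\|\pd_x^lr\|_{L^4_tL^\infty_x}+\|\pd_x^{l+1}r\|_{L^\infty_xL^2_t}+\tau^{-\ga}\|\pd_x^lr\|_{L^{2\si}_xL^\infty_t}\Big),\\
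\|F\|_W&=\|F\|_{L^1_tL^2_x}+\|F\|_{L^1_xL^2_t}+\|F_x\|_{L^1_xL^2_t}.
\end{align*}
Given $a>0$, a dyadic $T$ and a space-time norm $\mathcal L$, write $[r]_{\mathcal L}=\sup_{\tau\ge T}\tau^a\|r\|_{\mathcal L(I_\tau)}$.

Let $\mu(x)=\tau^{-\frac1{2\si}}\jb{x/\sqrt\tau}^{\frac1\si-1}1_{|x|\le2\tau}$. By \eqref{wb} and direct integration, on $I_\tau$ we have
\begin{equation}\label{mu}
\sum_{l\le2}|\pd_x^lw|\lsm\mu,\qquad\mu^{2\si}\le\tau^{-1},\qquad\int\mu^{2\si}dx\lsm\tau^{-\nu},\qquad\mu^{2\si-1}|w_x|\lsm\tau^{-1-\nu}.
\end{equation}
Suppose that $A\ge0$ and that $\alpha_1=\|A\|_{L^1_tL^\infty_x}$ and $\alpha_2=\|A\|_{L^1_xL^\infty_t}$ are $O(1)$. Writing $Ag=A^{1/2}\cdot A^{1/2}g$ and estimating the second factor in $L^2_{t,x}$, we get
\begin{equation}\label{hold}
\begin{aligned}
\|Ag\|_{L^1_tL^2_x}&\lsm\min\big(\alpha_1\|g\|_{L^\infty_tL^2_x},\ \alpha_2^{1/2}\|g\|_{L^\infty_xL^2_t}\big),\\
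\|Ag\|_{L^1_xL^2_t}&\lsm\alpha_2^{1/2}\min\big(\|g\|_{L^\infty_tL^2_x},\ \|g\|_{L^\infty_xL^2_t}\big).
\end{aligned}
\end{equation}
Let $f(v)=|v|^{2\si}v$, and let $f'$ be its real derivative.

\begin{lem}\label{inv}
There is $a\in(\ga,2\ga)$ such that, for all large $T$, there is a real-linear map $\mathcal G$ with the following property. If $[F]_W<\infty$, then $r=\mathcal GF\in C([T,\infty);H^{3/2})$ solves
\begin{equation}\label{lineq}
ir_t+r_{xx}+f'(w)r=F,
\end{equation}
and $[r]_Z\lsm[F]_W$ uniformly in $T$.
\end{lem}
\begin{proof}
$\bullet$ \textbf{The self-similar equation in $L^2$.} First replace $w$ by $v_*$ in \eqref{lineq}. For $1\le t\le2$ put
\[
r^k(t,x)=2^{k(\frac14-\frac ih)}r(2^kt,2^{k/2}x).
\]
Then $r^k$ solves the same equation, with a source whose $L^1_tL^2_x$ norm is that of $F$ on $I_{2^k}$. The potential is bounded, so the homogeneous flow $\mathcal S$ from time $1$ to time $2$ is a real-linear isomorphism of $L^2$. In terms of $\phi_k=r^k(1)$, the equation is equivalent to
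\[
\phi_{k+1}=\MM\phi_k+g_k,\qquad\MM\phi=2^{\frac14-\frac ih}(\mathcal S\phi)(\sqrt2\,\cdot),
\]
where $g_k$ is real-linear in $F$ and $\|g_k\|_{L^2}\lsm\|F\|_{L^1_tL^2_x(I_{2^k})}$. We set $g_k=0$ for $2^k<T$.

The operator $\jb x^{2-2\si}S(t):L^2\to L^2([1,2]\times\R)$ is compact. Indeed, by \eqref{kato} it is the norm limit of the Hilbert--Schmidt operators $1_{|x|\le\sqrt N}\jb x^{2-2\si}S(t)P_{\le N}$. Since $|f'(v_*)|\lsm\jb x^{2-2\si}$ for $1\le t\le2$, Duhamel's formula shows that $\mathcal S-S(1)$ factors through the adjoint of this operator. So the complexification of $\MM$ is an invertible compact perturbation of a unitary operator. By the analytic Fredholm theorem, its spectrum is discrete in the open unit disc.

Choose $a\in(\ga,2\ga)$ such that the circle of radius $2^{-a}$ misses the spectrum. The spectral projections $\Pi_<$ and $\Pi_>$ for its interior and exterior are real. For some $c>0$ and all $l\ge0$,
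\[
\|\MM^l\Pi_<\|\lsm2^{-(a+c)l},\qquad\|\MM^{-l}\Pi_>\|\lsm2^{(a-c)l}.
\]
The formula
\[
\phi_k=\sum_{l<k}\MM^{k-1-l}\Pi_<g_l-\sum_{l\ge k}\MM^{k-1-l}\Pi_>g_l
\]
therefore defines a solution, linear in $F$, with
\begin{equation}\label{L2}
[r]_{L^\infty_tL^2_x}\lsm[F]_{L^1_tL^2_x}.
\end{equation}

$\bullet$ \textbf{Return to $w$.} By \eqref{wb},
\[
|f'(w)-f'(v_*)|\lsm t^{-1}\jb z^{2-2\si}|y|^{\si-1}\le t^{-1-\nu}.
\]
For large $T$, a Neumann series gives a solution $r=\mathcal GF$ of \eqref{lineq} that satisfies \eqref{L2}.

$\bullet$ \textbf{Regularity.} Put $\tilde F=F-f'(w)r$. By \eqref{mu}, \eqref{hold} and \eqref{L2}, we have $[\tilde F]_{L^1_tL^2_x}+[\tilde F]_{L^1_xL^2_t}\lsm[F]_W$. As $r(t)\to0$ in $L^2$, we have $r=-i\II_\infty\tilde F$. Summing \eqref{double} over dyadic intervals gives $[r_x]_{L^\infty_xL^2_t}\lsm[F]_W$. Since $|\pd_x(f'(w)r)|\lsm\mu^{2\si}(|r|+|r_x|)$, a second use of \eqref{hold} gives $[\tilde F]_W\lsm[F]_W$.

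Now \eqref{double} bounds $r_{xx}$. By the dual of \eqref{kato} and by \eqref{disj}, $S(-t)r$ is continuous in $H^{3/2}$, and its supremum norm and $2$-variation on $I_\tau$ are $O(\tau^{-a}[F]_W)$. The remaining parts of the $Z$ norm are bounded by Lemma \ref{transfer}, using \eqref{kato} and using \eqref{locmax} with $q=2\si$.
\end{proof}

\subsection{The exact solutions}
\begin{proof}[Proof of Theorem \ref{nonuniq}]
The function $v=w+r$ solves \eqref{veq} if
\begin{equation}\label{fix}
r=-\mathcal G\big(\EE(w)+\mathcal R(r)\big),
\end{equation}
where
\[
\mathcal R(r)=f(w+r)-f(w)-f'(w)r+i|w+r|^{2\si}(w+r)_x-i|w|^{2\si}w_x .
\]
By \eqref{err}, $[\EE(w)]_W\lsm T^{a-2\ga}$. Let $[r_1]_Z,[r_2]_Z\le1$. On $I_\tau$ put
\[
d=r_1-r_2,\qquad\varrho=\sum_{l=1,2}(|r_l|+|\pd_xr_l|),\qquad\Lambda=\mu+\varrho .
\]
H\"older's inequality in time gives $\|\varrho\|_{L^{2\si}_tL^\infty_x}+\|\varrho\|_{L^{2\si}_xL^\infty_t}\lsm\tau^{\ga-a}$. With \eqref{mu}, this gives $c>0$ such that
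\[
\|\Lambda^{2\si}\|_{L^1_tL^\infty_x}\lsm1,\qquad\|\Lambda^{2\si}\|_{L^1_xL^\infty_t}^{1/2}+\|\Lambda^{2\si-1}(\varrho+|w_x|)\|_{L^1_tL^\infty_x}\lsm\tau^{-c}.
\]
Since $v\mapsto|v|^{2\si}$ is $C^2$,
\begin{align*}
|\mathcal R(r_1)-\mathcal R(r_2)|&\lsm\Lambda^{2\si-1}(\varrho+|w_x|)|d|+\Lambda^{2\si}|d_x|,\\
|\pd_x(\mathcal R(r_1)-\mathcal R(r_2))|&\lsm\Lambda^{2\si}(|d|+|d_x|+|d_{xx}|)+\Lambda^{2\si-1}|d||\pd_x^2r_2|.
\end{align*}
The $L^1_xL^2_t$ norm of the last term is at most
\[
\|\Lambda\|_{L^{2\si}_xL^\infty_t}^{2\si-1}\|d\|_{L^{2\si}_xL^\infty_t}\|\pd_x^2r_2\|_{L^\infty_xL^2_t}\lsm\tau^{\ga-a}\|d\|_Z .
\]
All other terms are covered by \eqref{hold}. After decreasing $c$, we get $[\mathcal R(r_1)-\mathcal R(r_2)]_W\lsm T^{-c}[d]_Z$. Since $\mathcal R(0)=0$, for large $T$ the contraction principle gives a solution of \eqref{fix} with $[r]_Z\le1$.

Doing this for $Q_1$ and for $Q_2$ gives solutions $v_1,v_2$ of \eqref{veq} with $\|v_l-w_l\|_{H^{3/2}}=o(t^{-\ga})$. By Lemma \ref{app}, both scatter to $V$ in $H^{3/2}$. However, for large $t$,
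\[
\|w_1(t)-w_2(t)\|_{L^2}=t^{-\ga}\|\chi(z/\sqrt t)(Q_1-Q_2)\|_{L^2_z}\gtrsim t^{-\ga},
\]
so the same lower bound holds for $v_1-v_2$.

Define $u_l$ by \eqref{gal} and let $V_+=e^{-ix}V$. If $\kappa$ is small, then $\|V_+\|_{H^1}<\ep$, and $u_l(t)$ is small in $H^1$ for large $t$. The small data theorem of \cite{HO16} extends $u_l$ backward from such a time to a solution in $C(\R;H^1)$.
\end{proof}

\section{Two profiles with the same asymptotics}\label{sec:ode}

It remains to prove Proposition \ref{profiles}. The letters introduced in Sections \ref{sec:nl}--\ref{sec:non} are now free to be reused. Put $s=\sqrt h\,z$ and $Q(z)=h^{-\frac1{2\si}}e^{iz^2/8}R(s)$. Then \eqref{Q} becomes
\begin{equation}\label{R}
h^2R''+(\Omega+|R|^{2\si})R=i\ga hR,\qquad\Omega(s)=\frac{s^2}{16}-1 .
\end{equation}
The quantities
\[
\rho=|R|^2,\qquad j=h\operatorname{Im}(\bar RR'),\qquad E=h^2|R'|^2+\Omega\rho+\frac{\rho^{\si+1}}{\si+1}
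\]
satisfy
\begin{equation}\label{laws}
j'=\ga\rho,\qquad E'=\Omega'\rho+2\ga j,\qquad\frac{h^2}2\rho''=E-2\Omega\rho-\frac{\si+2}{\si+1}\rho^{\si+1}.
\end{equation}
The equation is invariant under $s\mapsto-s$, so we discuss limits only at $+\infty$.

\subsection{Behavior at infinity}
For the asymptotics of self-similar profiles in the pseudo-conformal case, see \cite{KW}. Here we also need a bound that is uniform in $h$.

\begin{lem}\label{tail}
Every solution of \eqref{Q} is global and satisfies \eqref{Qb} and \eqref{Qa} for some $b_\pm\in\C$. For fixed $h$, these numbers depend continuously on the Cauchy data. Moreover,
\begin{equation}\label{unif}
\Big||j(s)|-\frac h4|b_\pm|^2|s|^{4\ga}\Big|\le C\qquad(\pm s\ge5),
\end{equation}
where $C$ is uniform for $0<h\le1$ and for bounded data $(R,hR')(s_0)$ with $|s_0|<4$.
\end{lem}
\begin{proof}
On bounded intervals we have $\rho+h^2|R'|^2\lsm E+C$. So \eqref{laws} and Gronwall's inequality give global existence, with local bounds uniform in $h$.

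For $s\ge5$ put $N=E/(2\sqrt\Omega)$. Then $|j|\le N$, $|h\rho'|\le2N$ and $\rho\le E/\Omega$. Hence $E'\le(\Omega'/\Omega+\ga/\sqrt\Omega)E$. This gives $E\lsm s^{2+4\ga}$, and then $\rho^\si/\Omega\lsm s^{-\si}$. By \eqref{laws},
\[
(N\pm j)'=\pm\frac\ga{\sqrt\Omega}(N\pm j)+\big((\sqrt\Omega)'\pm\ga\big)\Big(\rho-\frac E{2\Omega}\Big),
\]
and
\[
\rho-\frac E{2\Omega}=-\frac{h^2\rho''}{4\Omega}+O(s^{-1-\si}N).
\]
Define $N_\pm=N\pm j+((\sqrt\Omega)'\pm\ga)\,h^2\rho'/(4\Omega)$. Then
\[
N_\pm=N\pm j+O(s^{-2}N),\qquad N_\pm'=\pm\frac{4\ga}sN_\pm+O(s^{-1-\si}N).
\]
Gronwall's inequality for $|N_+|+|N_-|$ gives $N\lsm s^{4\ga}$. Since $4\ga<\si$, integration then gives $N_+=2Js^{4\ga}+O(1)$ for some constant $J$, and $N_-=O(1)$. So $j=Js^{4\ga}+O(1)$, uniformly in $h$.

Now fix $h$. The bound $E\lsm s^{1+4\ga}$ and equation \eqref{Q} give the first part of \eqref{Qb}. Let $D=Q'-\frac{iz}2Q$ and $\kappa=1-2\beta-2i|Q|^{2\si}$. Then
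\[
Q=\frac2{iz}(Q'-D),\qquad D'=\frac\kappa z(D-Q'),\qquad|\kappa'Q|\lsm|Q|^{2\si}|D|.
\]
For $z\ge1$, the function $\tilde D=D+\kappa Q/z$ therefore satisfies
\[
\tilde D'=\frac\kappa zD+\Big(\frac\kappa z\Big)'Q=\frac{1-2\beta}z\tilde D+O\big(z^{1-2\si}|\tilde D|+z^{\frac1\si-3}\big).
\]
Gronwall's inequality gives $|D|\lsm z^{1-1/\si}$. Consequently $U=-2iz^{-2\beta}e^{-iz^2/4}Q'$ satisfies
\[
U'=\frac{2i|Q|^{2\si}}zU+O(z^{-1-4\ga}),\qquad Q=z^{2\beta-1}e^{iz^2/4}\big(U+O(z^{-4\ga})\big).
\]
The coefficient of $U$ is imaginary and integrable. Thus $U$ has a limit $b_+$, and $|U|=|b_+|+O(z^{-4\ga})$. This proves \eqref{Qa}. The convergence is locally uniform in the data, so $b_+$ is continuous. Finally, $j'=\ga\rho$ gives $J=h|b_+|^2/4$.
\end{proof}

\subsection{The averaged system}
Where $R\ne0$, the modulus $f=|R|$ satisfies
\begin{equation}\label{osc}
h^2f''+F(f)=0,\qquad E=(hf')^2+\VV(f^2),
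\end{equation}
with
\[
\VV(\rho)=\frac{j^2}\rho+\Omega\rho+\frac{\rho^{\si+1}}{\si+1},\qquad F(f)=f\,\VV'(f^2).
\]
Freeze the parameters $j$ and $\Omega$, assuming that $j\ne0$ or $\Omega<0$. The strictly convex function $\VV$ has a nondegenerate minimum at a point $\rho_0>0$. Put
\[
k=j/\rho_0,\qquad n=\rho_0^\si,\qquad\omega=(4k^2+2\si n)^{1/2},\qquad e=E-\VV(\rho_0).
\]
Direct differentiation gives
\begin{equation}\label{ids}
k^2-n=\Omega,\qquad\pd_j\rho_0=\frac{4k}{\omega^2},\qquad\pd_j\min\VV=2k,\qquad\pd_\Omega\min\VV=\rho_0 .
\end{equation}
At $f=\sqrt{\rho_0}$ we also have $F'=\omega^2$ and $fF''=-12k^2+2\si(2\si+1)n$.

In the region where $j\ne0$ or $E<0$, the frozen oscillator \eqref{osc} is periodic and $f$ stays positive. Let $\bar\rho(j,e,\Omega)$ be the mean of $f^2$ over a period. Write $f=\Phi(x)$, where $x=\operatorname{sgn}(f^2-\rho_0)(\VV(f^2)-\min\VV)^{1/2}$ is the analytic Morse coordinate. Then
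\[
\bar\rho=\int_0^{2\pi}(\Phi^2\Phi')(\sqrt e\sin\theta)\,d\theta\Big/\int_0^{2\pi}\Phi'(\sqrt e\sin\theta)\,d\theta ,
\]
and the period is $h$ times the denominator. Both integrals are even in $\sqrt e$. So $\bar\rho$ is analytic, and it extends analytically across $e=0$.

For $g=f-\sqrt{\rho_0}$, the means satisfy $\overline{g^2}=e/(2\omega^2)+O(e^{3/2})$. Since $F$ has mean zero, they also satisfy $\omega^2\bar g+\frac12F''\overline{g^2}=O(e^{3/2})$. Inserting these into $\bar\rho-\rho_0=2\sqrt{\rho_0}\,\bar g+\overline{g^2}$, we find
\begin{equation}\label{L}
\bar\rho=\rho_0+Le+O(e^2),\qquad L=\frac{2(4k^2-\si^2n)}{\omega^4}.
\end{equation}

Now replace $\rho$ by $\bar\rho$ in the first two equations of \eqref{laws}. By \eqref{ids}, this gives the averaged system
\begin{equation}\label{av}
j'=\ga\bar\rho,\qquad e'=m(\bar\rho-\rho_0),\qquad m:=\frac s8-2\ga k .
\end{equation}
For $|s_0|<4$, we call its solution with $e\equiv0$ and $j(s_0)=0$ the \emph{central orbit} through $s_0$. Along it, $j$ is strictly increasing. It is global, because $\rho_0\lsm1+|j|$ on bounded intervals. For $|s|\ge5$ we have $|k|\ge\sqrt\Omega$, so $j'\le\ga|j|/\sqrt\Omega$. Hence, as $|s|\to\infty$,
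\begin{equation}\label{cent}
j=O(|s|^{4\ga}),\qquad n=O(|s|^{2-2\si}),\qquad k=s/4+O(|s|^{-1}).
\end{equation}
Differentiating $k^2-n=\Omega$ and $kn^{1/\si}=j$ along the orbit gives
\begin{equation}\label{kn}
k'=\ga+\frac{2km}{\omega^2},\qquad n'=-\frac{2\si nm}{\omega^2},\qquad\frac{\omega'}\omega=\frac{4\ga k}{\omega^2}+mL .
\end{equation}
Along the central orbit we define
\[
I(s)=\exp\Big(-\int_{s_0}^s\frac{4\ga k}{\omega^2}\,ds'\Big),\qquad\mathcal C(s_0)=\int_\R I^2\omega L\,ds .
\]
By \eqref{cent}, $|s|^{4\ga}I$ has positive limits at $\pm\infty$, and the integral converges.

\begin{lem}\label{jac}
For data $(j_0,e_0)$ at $s_0$ near $(0,0)$, the solution of \eqref{av} is global. The limits $\Psi_\pm(j_0,e_0)=\lim_{s\to\pm\infty}|s|^{-4\ga}|j(s)|$ exist uniformly in the data, and they are positive and $C^1$. The Jacobian of $\Psi=(\Psi_+,\Psi_-)$ at $(0,0)$ is a nonzero multiple of $\mathcal C(s_0)$.
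\end{lem}
\begin{proof}
For large $s$ put $\ell=\log(s^{-4\ga}j)$, $d=e/(sj)$ and $\rho=j\varrho/s$. Then
\[
\frac{\VV}{sj}=\frac1\varrho+\Big(\frac1{16}-a_1\Big)\varrho+a_2\frac{\varrho^{\si+1}}{\si+1},\qquad a_1=s^{-2},\quad a_2=s^{-2\si}\exp(\si\ell).
\]
So $s\rho_0/j$ and $s\bar\rho/j$ are analytic functions of $(d,a_1,a_2)$ near $0$. When $a_1=a_2=0$ they equal $4$ and $4+8d$, by the virial identity for the harmonic oscillator. Thus \eqref{av} becomes
\[
s\ell'=8\ga d+\epsilon_1,\qquad sd'=-d\big(8\ga(1+d)+\epsilon_2\big),
\]
where $\epsilon_1,\epsilon_2$ are analytic in $(d,a_1,a_2)$ and vanish when $a_1=a_2=0$. In the variables $(\ell,s^{8\ga}d)$, the vector field is $O(s^{-1-8\ga})$ in $C^1$, as long as $\ell$ is bounded above and $s^{8\ga}d$ is bounded. This bound is integrable, and it applies along the central orbit by \eqref{cent}. Hence nearby solutions are global, and $\ell(s)$ converges in $C^1$ as a function of the data.

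By \eqref{ids} and \eqref{L}, the linearization of \eqref{av} at the central orbit is
\[
\delta e'=mL\,\delta e,\qquad(I\,\delta j)'=\ga IL\,\delta e .
\]
By \eqref{kn}, $\delta e=I\omega\,\delta e_0/\omega(s_0)$. So $d\Psi_\pm(0,0)$ is a nonzero multiple of
\[
\delta j_0+\frac{\ga\,\delta e_0}{\omega(s_0)}\int_{s_0}^{\pm\infty}I^2\omega L\,ds .
\]
Taking the determinant finishes the proof.
\end{proof}

\subsection{Non-degeneracy}
\begin{lem}\label{nondeg}
There is $s_0\in(-4,4)$ with $\mathcal C(s_0)\ne0$.
\end{lem}
\begin{proof}
$\bullet$ \textbf{Reduction to a linear equation.} Along a central orbit put
\[
\xi=\frac{2k}{\sqrt n},\qquad\zeta=\frac{k+s/4}{\sqrt n},\qquad q=\si\zeta^2+2,\qquad\Delta=\xi^2+2\si,\qquad B=\si\zeta-\xi .
\]
Then $\omega^2=n\Delta$ and $m=\sqrt nB/(2\si)$. By \eqref{kn}, $d\zeta/ds=q/(2\sqrt n\,\Delta)>0$. By \eqref{cent}, $\zeta$ ranges over $\R$. We take $\zeta$ as the variable, and \eqref{kn} gives
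\begin{gather}
q\xi_\zeta=4\ga\Delta+\frac{\si+2}\si\,\xi B=-2\xi^2+(\si+2)\zeta\xi+2(2-\si),\label{ric}\\
q(\log I^2)_\zeta=-8\ga\xi,\qquad\omega L\,ds=\frac{4(\xi^2-\si^2)}{q\sqrt\Delta}\,d\zeta .\label{meas}
\end{gather}
The function $\xi=q\psi'/(2\psi)$ solves \eqref{ric} whenever $\psi>0$ solves
\begin{equation}\label{psi}
(q^{-2\ga}\psi')'=4(2-\si)q^{-2\ga-2}\psi .
\end{equation}
In the variable $\eta=\zeta^{-2}$, this equation has a regular singular point at $0$. The exponents are $0$ and $-1/\si$, which do not differ by an integer. So there are solutions $\psi_1,\psi_2$ on $\R$ such that, for large positive $\zeta$,
\[
\psi_1=A_1(\eta),\qquad\psi_2=\zeta^{2/\si}A_2(\eta),\qquad A_l\text{ analytic},\quad A_l(0)=1 .
\]
Integrating \eqref{psi} from $+\infty$ shows that $\psi_1>0$ and $\psi_1'<0$ on $\R$, and that $\psi_1\gtrsim|\zeta|^{2/\si}$ at $-\infty$. Since \eqref{psi} is even in $\zeta$, we may write
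\begin{equation}\label{left}
\psi:=\psi_1+\ep\psi_2=c_1(\ep)\psi_1(-\zeta)+c_2(\ep)\psi_2(-\zeta),
\end{equation}
with $c_1,c_2$ affine in $\ep$ and $c_2(0)>0$.

For small $\ep>0$, it follows that $\psi>0$ on $\R$, that $\psi'(0)<0$, and that $\psi'>0$ near $+\infty$. So $\xi=q\psi'/(2\psi)$ vanishes at some $\zeta_0$. By uniqueness for \eqref{ric}, it is the central orbit through the point $s_0$ given by $\zeta_0=s_0/\sqrt{16-s_0^2}$. By \eqref{meas}, $\mathcal C(s_0)$ is a positive multiple of
\[
K(\ep)=\int_\R\psi^{-4\ga}\,\frac{\xi^2-\si^2}{q\sqrt\Delta}\,d\zeta .
\]
It suffices to show that $K$ does not vanish identically for small $\ep>0$.

$\bullet$ \textbf{Integration by parts.} From \eqref{ric} we get $qB_\zeta=B^2-4\ga B\xi+(1-4\ga)\Delta$, and hence
\begin{equation}\label{ibp}
\frac d{d\zeta}\Big(\frac{\si\psi^{-4\ga}\sqrt\Delta}{2B}\Big)=\frac{\psi^{-4\ga}}q\Big(\frac{\xi^2-\si^2}{\sqrt\Delta}-(\si-1)\frac{\Delta^{3/2}}{B^2}\Big).
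\end{equation}
Let $y=\ep\zeta^{2/\si}$. For $\zeta\ge\zeta_1$, with $\zeta_1$ large and independent of $\ep$,
\[
\Xi:=\frac\xi\zeta=\frac{\eta B_1(\eta)+yB_2(\eta)}{A_1(\eta)+yA_2(\eta)}=\frac y{1+y}+O(\eta),
\]
where $B_1,B_2$ are analytic and $B_2(0)=1$. In particular, we may assume that $\si-\Xi\ge(\si-1)/2$. Integrate \eqref{ibp} over $[\zeta_1,\infty)$. The boundary term at infinity vanishes, and we get
\[
K(\ep)=K_0(\ep)+(\si-1)\int_{\zeta_1}^\infty G(y,\eta)\frac{d\zeta}\zeta,\qquad
G=\frac{(A_1+yA_2)^{-4\ga}(\Xi^2+2\si\eta)^{3/2}}{(\si+2\eta)(\si-\Xi)^2}.
\]
Here $K_0$ consists of the boundary term at $\zeta_1$ and the integral over $(-\infty,\zeta_1]$. By \eqref{left}, the integrand there and its $\ep$-derivatives are $O(\jb\zeta^{-1-8\ga/\si})$. Thus $K_0$ is smooth up to $\ep=0$.

$\bullet$ \textbf{The singular term.} On functions of $(y,\eta)$ we have
\[
\ep\pd_\ep=y\pd_y=\si\eta\pd_\eta+\frac\si2\,\zeta\frac d{d\zeta}.
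\]
For $y\ge1$, $G$ is $y^{-4\ga}$ times a smooth function of $(1/y,\eta)$, which justifies differentiation under the integral. The function $y^2G_{yy}$ vanishes at $\zeta=\infty$ and is $O(\ep^2)$ at $\zeta_1$. Therefore
\begin{equation}\label{DK}
\ep(\ep^2K'')'=\si(\si-1)\int_{\zeta_1}^\infty y^2\eta\,G_{yy\eta}\frac{d\zeta}\zeta+O(\ep^2).
\end{equation}
In this integral $\eta=\ep^\si y^{-\si}$ and $d\zeta/\zeta=\frac\si2\,dy/y$. The range $y\ge1$ contributes $O(\ep^\si)$.

For $0\le y\le1$, $G$ is smooth away from $y=\eta=0$. For $(y,\eta)\ne0$, the function $\lambda^{-3}G(\lambda y,\lambda^2\eta)$ is smooth in $(\lambda,y,\eta)$ up to $\lambda=0$, where it equals $\si^{-3}(y^2+2\si\eta)^{3/2}$. Applying $\pd_y^2\pd_\eta$ on the curve $y^2+2\si\eta=1$ and scaling back, we obtain
\[
G_{yy\eta}=\frac6\si\,\frac\eta{(y^2+2\si\eta)^{3/2}}+O(1).
\]
The error contributes $O(\ep^\si\int_0^1y^{1-\si}dy)=O(\ep^\si)$ to \eqref{DK}. The main term is positive. The range $y\sim\ep^{\si/(\si+2)}$, where $\eta\sim y^2$, contributes at least $c\,\ep^{3\si/(\si+2)}$ to it. Since $3\si/(\si+2)<\si<2$, the right side of \eqref{DK} is positive for all small $\ep>0$. So $K$ does not vanish identically there.
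\end{proof}

\subsection{The topological argument}
\begin{proof}[Proof of Proposition \ref{profiles}]
Take $s_0$ from Lemma \ref{nondeg}. Solve \eqref{R} with
\[
R(s_0)=f_0,\qquad hR'(s_0)=g_0+ij_0/f_0,
\]
where $\mathbf p=(f_0,g_0,j_0)$ lies in a small closed ball $\mathbb B\subset\R^3$ centered at $\mathbf p_*=(|\Omega(s_0)|^{\frac1{2\si}},0,0)$. The initial value $e_0=g_0^2+\VV(f_0^2)-\min\VV$ does not depend on $h$, and $(j_0,e_0)=(0,0)$ only at $\mathbf p_*$. By Lemma \ref{jac}, $\Psi$ is injective near $(0,0)$. So we can choose $\mathbb B$ such that
\begin{equation}\label{sep}
\min_{\mathbf p\in\pd\mathbb B}|\Psi(j_0,e_0)-\Psi(0,0)|>0 .
\end{equation}

We claim that
\begin{equation}\label{conv}
\frac h4|b_\pm(\mathbf p)|^2\to\Psi_\pm(j_0,e_0)\quad\text{as }h\to0,\text{ uniformly on }\mathbb B .
\end{equation}
Fix $s_1\ge5$. On $[-s_1,s_1]$, the averaged solutions stay in a compact part of the region $\{j\ne0\text{ or }E<0\}$. As long as the exact $(j,E)$ stays close to them, it is Lipschitz uniformly in $h$, the modulus $f$ is bounded above and below, and the frozen periods are comparable to $h$.

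Starting from $s_0$, cut the interval into consecutive pieces, each as long as the frozen period at its initial point. On each piece, the parameters in \eqref{osc} vary by $O(h)$. By Gronwall's inequality in the variable $s/h$, the function $f$ differs by $O(h)$ from the frozen solution with the same data. So the integrals of $\rho-\bar\rho$ and of $\Omega'(\rho-\bar\rho)$ over the piece are $O(h^2)$. There are $O(1/h)$ pieces, and an incomplete piece contributes $O(h)$. Thus $(j,E)$ solves the integral form of the averaged system up to an error $O(h)$.

By Gronwall's inequality and continuation, the exact and averaged solutions differ by $O_{s_1}(h)$ on $[-s_1,s_1]$. We now use \eqref{unif} and Lemma \ref{jac} at $s=\pm s_1$. Letting $h\to0$ and then $s_1\to\infty$ proves \eqref{conv}.

Fix $h$ small. By \eqref{sep} and \eqref{conv}, $b_\pm\ne0$ on $\mathbb B$, and
\[
\Sigma=\{\mathbf p\in\mathbb B:\ |b_+(\mathbf p)|=|b_+(\mathbf p_*)|,\ |b_-(\mathbf p)|=|b_-(\mathbf p_*)|\}
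\]
is a nonempty compact subset of the interior of $\mathbb B$. As $\mathbb B$ is simply connected, $b_+/b_-$ has a continuous argument $\Theta:\mathbb B\to\R$. Suppose that the continuous map
\[
(|b_+|,|b_-|,\Theta):\mathbb B\to\R^3
\]
were injective. By invariance of domain it would be open on the interior of $\mathbb B$. Then $\Theta$ could not attain a maximum on $\Sigma$, which contradicts compactness.

Hence there are $\mathbf p_1\ne\mathbf p_2$ and $\vartheta\in\R$ with $b_\pm(\mathbf p_1)=e^{i\vartheta}b_\pm(\mathbf p_2)$ for both signs. Let $Q_1$ be the profile with data $\mathbf p_1$, and let $Q_2$ be $e^{i\vartheta}$ times the profile with data $\mathbf p_2$. By Lemma \ref{tail}, they satisfy \eqref{Qb} and \eqref{Qa} with the same $b_\pm$. They are different, because $\mathbf p=(|R|,h|R|',j)(s_0)$ is unchanged by a constant phase.
\end{proof}

\end{document}
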